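\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\fhi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\dem}{\noindent{\bf Proof.\ }}

\title{On the minimum of the Brjuno function:\\ optimal bound and critical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}
{\footnotesize The golden section minimizes the Brjuno function of weight $\nu$ if and only if $\nu\le2$. Throughout this range we find the best constant in the cusp inequality at the minimum. For all but countably many $\nu>2$, the minimizers are transcendental.}
\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
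{\footnotesize Gauss map, Brjuno function, Golden section, Sharp inequality}
\end{quote}

Let $X$ be the set of irrational numbers in $(0,1)$, and let $\alpha:X\to X$ be the Gauss map, $\alpha(x)=\{1/x\}$. Write $\alpha_k$ for its $k$-th iterate, and put $\beta_{-1}=1$ and $\beta_k=\alpha_0\cdots\alpha_k$. If $x=[0;a_1,a_2,\dots]$ has convergents with denominators $q_k$ (where $q_{-1}=0$, $q_0=1$), then
\[
\beta_{k-1}(x)=\frac1{q_k+\alpha_k(x)q_{k-1}}.
\]
In particular $\beta_k$ tends to $0$ uniformly and geometrically.

\smallskip

The \emph{Brjuno function of weight} $\nu>0$ is
\[
\Phi_\nu(x)=\sum_{k\ge0}\beta_{k-1}(x)^\nu\ln\big(1/\alpha_k(x)\big)\in(0,+\infty]\qquad(x\in X).
\]
It satisfies
\begin{equation}\label{fe}
\Phi_\nu(x)=\ln(1/x)+x^\nu\,\Phi_\nu\big(\alpha(x)\big).
\end{equation}
The weight $1$ gives the classical function of small divisor theory. Real weights go back to \cite{MMY}. Integer weights give the $k$-Brjuno functions of \cite{LMPS}, which arise in the study of Eisenstein series.

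\smallskip

Let $\theta=(\sqrt5-1)/2$. Answering a question of Rivoal, Balazard and Martin \cite{BM} proved that $\Phi_1(x)>\Phi_1(\theta)$ for $x\ne\theta$. Bakhtawar, Carminati and Marmi \cite{BCM1} strengthened this to
\[
\Phi_1(x)\ge\Phi_1(\theta)+c\,|x-\theta|^{1/2}
\]
for some $c>0$. They also located the minimum for certain other continued fraction algorithms \cite{BCM1}, and for certain power singularities \cite{BCM2}, always in weight $1$. We determine the best constant $c$, all the weights for which $\theta$ is a minimizer, and the best constant for each of them.

\begin{theo}\label{T1}
Let $0<\nu\le2$, $\xi=(5+\sqrt5)/10=[0;1,2,1,1,1,\dots]$ and
\[
c_\nu=\frac{\Phi_\nu(\xi)-\Phi_\nu(\theta)}{(\xi-\theta)^{\nu/2}}.
\]
Then $c_\nu>0$ and
\[
\Phi_\nu(x)\ge\Phi_\nu(\theta)+c_\nu|x-\theta|^{\nu/2}\qquad(x\in X),
\]
with equality exactly at $x=\theta$ and $x=\xi$. No such inequality holds with a smaller exponent and a positive constant.
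\end{theo}

For the classical function, the best constant is therefore
\[
c_1=\frac{\ln(\theta\sqrt5)+(\ln\theta)/\sqrt5}{(\theta^3/\sqrt5)^{1/2}}=0.33332\dots
\]

\begin{theo}\label{T2}
{\rm(i)} For every $\nu>2$, the function $\Phi_\nu$ attains its minimum, and $\theta$ is not even a local minimizer.

{\rm(ii)} For all but countably many $\nu>2$, every local minimizer of $\Phi_\nu$ is transcendental.

{\rm(iii)} Let $x_\nu$ be any global minimizer. As $\nu\downarrow2$, both $x_\nu-\theta$ and $\Phi_\nu(\theta)-\Phi_\nu(x_\nu)$ are of the form
\[
\exp\Big(-\frac{C+o(1)}{\nu-2}\Big),
\]
where $C=2.98\dots$ is given by \eqref{const} below.
\end{theo}

\medskip

Theorem \ref{T1} will follow from five propositions. As in \cite{BM}, we apply \eqref{fe} once to the left of $\theta$ and twice to the right. Here the tail is compared with the expected cusp instead of a constant, and a third step is needed near $\xi$. Put
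\[
\fhi=1/\theta,\qquad L=\ln\fhi,\qquad p=\nu/2,\qquad\delta=\xi-\theta .
\]
We shall often use
\[
\theta+\theta^2=1,\quad 1-\xi=\theta/\sqrt5,\quad\delta=\theta^3/\sqrt5,\quad\alpha(\xi)=\theta^2,\quad\alpha(\theta^2)=\theta.
\]
Let $m=\Phi_\nu(\theta)=L/(1-\theta^\nu)$ and $D=\Phi_\nu-m$. Define
\begin{gather*}
G(s)=s-m(1-e^{-\nu s}),\qquad E(x)=G\big(\ln(1/x)\big),\\
F(x)=E(x)+x^\nu E(1/x-1)=\ln\frac1x+x^\nu\ln\frac x{1-x}-m\big(1-(1-x)^\nu\big),
\end{gather*}
the last for $\theta\le x<1$. Then \eqref{fe} gives
\begin{equation}\label{feD}
\begin{aligned}
D(x)&=E(x)+x^\nu D\big(\alpha(x)\big)&&(x\in X),\\
D(x)&=F(x)+(1-x)^\nu D\big(\alpha_2(x)\big)&&(x\in X,\ x>\theta).
\end{aligned}
\end{equation}
The function $G$ is strictly convex and vanishes at $0$ and $L$. Hence
\[
A=-E'(\theta)=\fhi\,G'(L)>0.
\]
Finally, set
\[
\mu=E(\theta^2)=L(1-\theta^\nu),\quad d=D(\xi)=F(\xi),\quad c=c_\nu=d/\delta^p,\quad\gamma=c\,\theta^{3p}=5^{p/2}d.
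\]
Until the end of the proof of Theorem \ref{T1}, we assume $0<\nu\le2$.

\begin{prop}\label{P1}
{\rm(a)} The functions $E$ and $F$ are strictly convex. Moreover $F(\theta)=0$ and $F'(\theta)=A(\fhi^{2-\nu}-1)\ge0$, so that $F>0$ on $(\theta,1)$.

{\rm(b)} $G'(L)\ge\mu/(2L)$, $\ G'(2L)\le3\mu/(2L)$, and $G''(L+r)\ge4\mu e^{-\nu r}$.

{\rm(c)} $0<\gamma<\mu$.
\end{prop}
\dem
(a) We have $x^2E''(x)=1+m\nu(\nu-1)x^\nu$. This is positive, also for $\nu<1$, because $m\nu\le1+\nu L\le1+\nu$. On $[\theta,1)$, the function $h(x)=G\big(\ln\frac x{1-x}\big)$ is convex and increasing, and $h(\theta)=0$. Thus $0\le h\le xh'$, and
\[
(x^\nu h)''=x^{\nu-2}\big(x^2h''+2\nu xh'+\nu(\nu-1)h\big)\ge0 .
\]
So $F=E+x^\nu h$ is strictly convex. The values at $\theta$ are immediate.

(b) Write $G(s)=s(s-L)g(s)$. Then $g(s)$ is the second divided difference of $G$ at $0,L,s$. It is decreasing because $G''$ is, and $g(2L)=\mu/(2L^2)$. This gives the first two inequalities. The third follows from
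\[
G''(L)/\mu=\big(p/\sinh(pL)\big)^2\ge1/\sinh^2L=4 .
\]

(c) By (a), $d>0$. With $s=\ln(1/\xi)<L$, we have $s(L-s)/(2L^2)=0.1101\dots$ Hence $E(\xi)\le-0.11\mu$ and $d\le(\xi^\nu-0.11)\mu$. The derivative of $z^p$ is at most $1$ for $z\ge1/e$, so
\[
\xi^\nu-5^{-p/2}\le\xi^2-5^{-1/2}<0.08 .
\]
Therefore $d<5^{-p/2}\mu$.\fin

Put $U(x)=D(x)-c|x-\theta|^p$. By \eqref{feD},
\begin{equation}\label{feU}
\begin{aligned}
U(x)&=H_1(x)+x^\nu U\big(\alpha(x)\big)&&(x<\theta),\\
U(x)&=H_2(x)+(1-x)^\nu U\big(\alpha_2(x)\big)&&(x>\theta),
\end{aligned}
\end{equation}
where
\begin{align*}
H_1(x)&=E(x)+c\big(x^2|\alpha(x)-\theta|\big)^p-c(\theta-x)^p,\\
H_2(x)&=F(x)+c\big((1-x)^2|\alpha_2(x)-\theta|\big)^p-c(x-\theta)^p .
\end{align*}
To estimate these we use the inequality
\begin{equation}\label{pow}
b^p-a^p\le b-a\qquad(0\le a\le b\le1,\ a+b\ge1).
\end{equation}
To see it, let $\chi(z)=z^p-z$. The function $b\mapsto\chi(1-b)-\chi(b)$ is concave on $[1/2,1]$ and vanishes at both ends, so $\chi(1-b)\ge\chi(b)$. As $\chi$ is concave and $1-b\le a\le b$, we get $\chi(a)\ge\chi(b)$.

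\begin{prop}\label{P2}
Let $x=\theta-\theta^3v\in X$, with $v>0$. Then
\begin{equation}\label{left}
H_1(x)\ge\begin{cases}
(\mu-\gamma)v&\text{if }x\le\theta^2,\\
\mu-\gamma+\big(2\gamma-\theta G'(2L)\big)(1-v)&\text{if }\theta^2<x<1/2,\\
(A-\gamma)\theta^3v&\text{if }1/2<x<\theta.
\end{cases}
\end{equation}
In all cases $H_1(x)>0$, and in the last case $H_1(x)\ge0.16\,\mu v$.
\end{prop}
\dem
We have $H_1(x)=E(x)-\gamma(v^p-a^p)$, where $a=\fhi^3x^2|\alpha(x)-\theta|$. The three cases correspond to $v\ge1$, $\ 1/2<v<1$ and $v<1/2$.

If $v\ge1$, then $v^p\le v$, and $E(x)\ge\mu v$ by convexity.

If $1/2<v<1$, then $\alpha(x)=1/x-2$ and $a=\fhi^2x(1-v)\ge1-v$. By \eqref{pow}, $v^p-a^p\le2v-1$. The tangent to $E$ at $\theta^2$ gives $E(x)\ge\mu-\theta G'(2L)(1-v)$, whence \eqref{left}. This lower bound is affine in $v$. It is positive at $v=1$, and at $v=1/2$ it is at least $\mu\big(1-3\theta/(4L)\big)>0$.

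If $v<1/2$, then $a=(1-\theta^2v)v$. Since $pa^p\le p2^{-p}\le1/2$,
\[
v^p-a^p\le pa^p\,\frac{\theta^2v}{1-\theta^2v}\le\frac{\theta^2v}{2-\theta^2}=\theta^3v .
\]
The tangent at $\theta$ gives $E(x)\ge A\theta^3v$, whence \eqref{left}. Finally,
\[
(A-\gamma)\theta^3\ge\mu\big(\theta^2/(2L)-\theta^3\big)>0.16\,\mu
\]
by Proposition \ref{P1}.\fin

\begin{prop}\label{P3}
We have $H_2(x)>0$ if $\theta<x<2/3$ or $\xi<x<1$.
\end{prop}
\dem
If $x>\xi$, then $b=(x-\theta)/\delta>1$, and convexity gives $F(x)>db\ge db^p=c(x-\theta)^p$.

Now let $x=\theta+\theta^3v<2/3$, so that $0<v<0.21$. Here $\alpha_2(x)=(2x-1)/(1-x)$ and $(1-x)^2|\alpha_2(x)-\theta|=\theta^3v(1-\theta v)$. Hence
\[
H_2(x)=F(x)-\gamma v^p\big(1-(1-\theta v)^p\big)\ge F(x)-\mu\theta v^{1+p}.
\]
Put $r=\ln\frac x{1-x}-L$. By convexity, $r\ge\fhi^3(x-\theta)=v$. As $G''$ is decreasing, Proposition \ref{P1}(b) gives $G(L+r)\ge G'(L)v+2\mu e^{-\nu r}v^2$. Also
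\[
E(x)\ge-\theta^2G'(L)v,\qquad G'(L)\ge\mu,\qquad xe^{-r}=\fhi(1-x)\ge\fhi/3 .
\]
Since $x^\nu>\theta^2$, it follows that
\[
F(x)/(\mu v)\ge x^\nu-\theta^2+2(\fhi/3)^\nu v .
\]
We have
\[
(x/\theta)^\nu\ge1+\nu\ln(1+\theta^2v)\ge1+\tfrac23pv,\quad
\theta^{2-\nu}\le1-\theta(1-p),\quad 2(\fhi^2/3)^\nu>\tfrac32 .
\]
Therefore
\[
\frac{F(x)}{\mu v}\ge\theta^\nu\Big(\theta(1-p)+\big(\tfrac23p+\tfrac32\big)v\Big)
>\theta^{\nu+1}\big(1-p+p\fhi^2v\big)\ge\theta^{\nu+1}(\fhi^2v)^p=\theta v^p ,
\]
as required.\fin

The interval $(2/3,\xi)$ is more delicate. We reduce it to the two extreme weights by a sign change argument, of a kind that is classical for Chebyshev systems \cite{KS}. For $\theta<x<1$, write
\[
s=\ln(1/x),\qquad t=\ln\frac x{1-x},\qquad F_0(x)=s(s-L)+t(t-L).
\]
Then $F_0=\lim_{\nu\to0}2F/\nu$ is convex. Put $f_\nu(x)=F(x)/F(\xi)$ and $f_0(x)=F_0(x)/F_0(\xi)$.

\begin{prop}\label{P4}
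Let $\theta<x<\xi$ and $0<\kappa\le(x-\theta)/\delta$. If $f_0(x)>\kappa$ and $f_2(x)>\kappa$, then $f_\nu(x)>\kappa$ for all $\nu\in(0,2]$.
\end{prop}
\dem
We have $0<s<L<t$ and
\begin{align*}
(1-\theta^\nu)F(x)&=s-L+te^{-\nu s}-se^{-\nu L}-te^{-\nu(s+L)}+Le^{-\nu(s+t)}\\
&=\nu^2\int_0^\infty K_x(\tau)e^{-\nu\tau}\,d\tau,
\end{align*}
where
\[
K_x(\tau)=(s-L)\tau+t(\tau-s)_+-s(\tau-L)_+-t(\tau-s-L)_++L(\tau-s-t)_+ .
\]
This function equals $(t-L)(\tau-s)$ on $[L,s+L]$, equals $L(s+t-\tau)$ on $[s+L,s+t]$, and vanishes beyond $s+t$. Its integral is $LF_0(x)/2$. With $J=K_x-\kappa K_\xi$, we must show that $\int Je^{-\nu\tau}d\tau>0$, knowing this for $\nu=0$ and $\nu=2$.

Let $s_*,t_*$ be the values of $s,t$ at $\xi$. Then $s_*<s$ and $s+t<s_*+t_*$. The concavity of the logarithm gives $L-s\ge\kappa(L-s_*)$, so $J\le0$ on $[0,s]$. On $[s,L]$, the function $J$ is affine. On $[L,s_*+t_*)$ we have $K_\xi>0$, and the formulas above show that $K_x/K_\xi$ increases up to $s+L$ and is nonincreasing afterwards. Beyond $s_*+t_*$, $J$ vanishes. Consequently, the set where $J>0$ is an interval $(\tau_1,\tau_2)$.

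Let $z\mapsto P_0+P_1z$ be the affine function that agrees with $z^p$ at $e^{-2\tau_1}$ and $e^{-2\tau_2}$. By concavity, $P_0\ge0$, $P_1>0$, and $\big(e^{-\nu\tau}-P_0-P_1e^{-2\tau}\big)J(\tau)\ge0$ for all $\tau$. It remains to integrate.\fin

\begin{prop}\label{P5}
Let $x=\xi-\delta y\in X$, with $2/3<x<\xi$. If $x<5/7$, then $H_2(x)>0$. If $x>5/7$, then $H_2(x)>-0.15\,dy$ and
\[
H_2(x)+(1-x)^\nu H_1\big(\alpha_2(x)\big)>0 .
\]
\end{prop}
\dem
Here $\alpha_2(x)=1/(1-x)-3$, so
\begin{equation}\label{dist}
(1-x)^2\big(\theta-\alpha_2(x)\big)=(\xi-x)\frac{1-x}{1-\xi}=\delta(y+\theta^2y^2)\ge\delta y .
\end{equation}
Thus $H_2(x)/d=f_\nu(x)+(y+\theta^2y^2)^p-(1-y)^p$. Put $\psi(y)=1-2y-\theta^2y^2$. If $\psi(y)\le0$, then $x<5/7$ and $H_2(x)\ge F(x)>0$. Otherwise \eqref{pow} gives
\begin{equation}\label{key}
H_2(x)/d\ge f_\nu(x)-\psi(y).
\end{equation}
We need the following values; in the last two lines, $\nu=2$ and $m=\fhi L$:
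\begin{align*}
F_0(\xi)&=0.4121\dots,&\delta F_0'(\xi)&=0.7378\dots,\\
F(\xi)&=0.108302\dots,&\delta F'(\xi)&=0.2321\dots,\\
F(5/7)&=0.08891\dots
\end{align*}
By convexity, they imply $f_0(x)>1-2y$ and $f_2(x)>1-2.15y$. At $x=5/7$, where $y=0.08829\dots$, they give
\[
f_2(x)=0.8209\ldots>0.8204\ldots=\psi(y).
\]
The function $f_2(\xi-\delta y)-\psi(y)$ is convex in $y$ and vanishes at $y=0$. Hence it is positive whenever $x\le5/7$.

If $x<5/7$, we conclude from \eqref{key} and Proposition \ref{P4} with $\kappa=\psi(y)$. If $x>5/7$, we take $\kappa=1-2.15y$ and obtain $H_2(x)>-0.15\,dy$. In that case $1/2<\alpha_2(x)<\theta$. By Proposition \ref{P2}, \eqref{dist} and $\mu>5^{p/2}d$,
\[
(1-x)^\nu H_1\big(\alpha_2(x)\big)\ge\frac{0.16\,\mu\,(1-x)^\nu y}{\sqrt5\,(1-x)^2}
\ge0.16\,dy\,\big(\sqrt5\,(1-x)^2\big)^{p-1}\ge0.16\,dy .
\]
The last assertion follows.\fin

\noindent{\bf Proof of Theorem \ref{T1}.}
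We have $U(\theta)=U(\xi)=0$. For every other $x\in X$, equation \eqref{feU} and Propositions \ref{P2}, \ref{P3} and \ref{P5} provide $k\in\{1,2,3\}$ and $H>0$ such that
\begin{equation}\label{step}
U(x)=H+\beta_{k-1}(x)^\nu U\big(\alpha_k(x)\big).
\end{equation}
Iterate this relation, stopping if $\theta$ or $\xi$ is reached. Since $U$ is bounded below and $\beta_n\to0$, we get $U\ge0$. Then \eqref{step} shows that $U(x)>0$ for $x\ne\theta,\xi$.

For the exponent, we follow the inverse branch $\sigma(x)=1/(1+x)$ of $\alpha$, as in \cite{BCM1}. Put
\[
w(x)=\frac{x-\theta}{x+\fhi},\qquad N(x)=\big|(x-\theta)(x+\fhi)\big|^{1/2},\qquad R=\frac D{N^\nu},\qquad Q=\frac F{N^\nu}.
\]
We have $w(\sigma x)=-\theta^2w(x)$ and $N(\sigma x)=\sigma(x)N(x)$. By \eqref{feD}, for any weight,
\begin{equation}\label{feR}
R(\sigma x)=R(x)+\frac{E(\sigma x)}{N(\sigma x)^\nu},\qquad R(\sigma^2x)=R(x)+Q(\sigma^2x),
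\end{equation}
for $x\ne\theta$ and $x>\theta$ respectively. By Proposition \ref{P1}(a), $Q(x)$ is $O\big((x-\theta)^{1-p}\big)$ near $\theta$ if $\nu<2$, and $O(x-\theta)$ if $\nu=2$. So the series $S(x)=\sum_{j\ge1}Q(\sigma^{2j}x)$ converges for $x>\theta$, and
\begin{equation}\label{limR}
R(\sigma^{2n}x)\to R(x)+S(x)\qquad(n\to\infty).
\end{equation}
The points $\xi_n=\sigma^{2n}\xi$ thus tend to $\theta$ and satisfy $D(\xi_n)=O\big((\xi_n-\theta)^p\big)$.\fin

We turn to Theorem \ref{T2}, which requires three more propositions. The first is essentially contained in \cite{BM} and \cite{BCM1}.

\begin{prop}\label{P6}
Put $\Phi_\nu(x)=+\infty$ for rational $x$. Then $(\nu,x)\mapsto\Phi_\nu(x)$ is lower semicontinuous on $(0,\infty)\times[0,1]$. In particular, each $\Phi_\nu$ attains its minimum.
\end{prop}
\dem
The terms of the series are positive, and jointly continuous on $(0,\infty)\times X$. This settles the irrational points. If $x\in X$ tends to a rational number with denominator $q$, that number is eventually a convergent of $x$, of some index $k$. Then $\beta_{k-1}(x)\ge1/(2q)$ and $\alpha_k(x)\to0$, so the $k$-th term tends to infinity, locally uniformly in $\nu$.\fin

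The term $T_k=\beta_{k-1}^\nu\ln(1/\alpha_k)$ extends smoothly to each open interval on which $a_1,\dots,a_k$ are constant. There $\beta_{k-1}'=(-1)^{k-1}q_{k-1}$ and $\alpha_k'=(-1)^k\beta_{k-1}^{-2}$. Hence
\begin{equation}\label{der}
T_k'=(-1)^{k-1}\beta_{k-1}^{\nu-2}\big(1/\alpha_k+\nu q_{k-1}\beta_{k-1}\ln(1/\alpha_k)\big),
\end{equation}
and $|T_k'|\le(\nu+1)q_k^{2-\nu}/\alpha_k$ for $\nu>2$.

\begin{prop}\label{P7}
Let $x\in X$ be algebraic. The sum $\Delta_\nu(x)=\sum_{k\ge0}T_k'(x)$ is an analytic function of $\nu\in(2,\infty)$, and is not identically zero. If $\nu>2$ and $x$ is a local minimizer of $\Phi_\nu$, then $\Delta_\nu(x)=0$.
\end{prop}
\dem
By Roth's theorem \cite{Roth}, for every $\varepsilon>0$ the distance from $x$ to any fraction with denominator $q$ is $\gg_{x,\varepsilon}q^{-2-\varepsilon}$. Hence $a_{k+1}\ll q_k^\varepsilon$. By \eqref{der}, the series converges locally uniformly in the half-plane $\operatorname{Re}\nu>2$. Its sum tends to $T_0'(x)=-1/x$ as $\nu\to+\infty$.

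Fix $\nu>2$, and consider the points $y_n=[0;a_1,\dots,a_{n-1},a_n+1,1,1,\dots]$, also used in \cite{BCM1}. They tend to $x$, alternately from the left and from the right, and
\[
|y_n-x|=\frac{1+\theta-\alpha_n(x)}{(q_n+\alpha_n(x)q_{n-1})(q_n+\fhi q_{n-1})}\ge\frac\theta{6q_n^2}.
\]
Both $\sum_{k\ge n}T_k(x)$ and $\sum_{k\ge n}T_k(y_n)$ are $O(q_n^{\varepsilon-\nu})$, hence $o(|y_n-x|)$. For $k<n$, the function $T_k$ is smooth between $x$ and $y_n$, and there $|T_k'|\le(\nu+1)q_k^{2-\nu}(a_{k+1}+2)$. This bound is summable in $k$. By the mean value theorem and dominated convergence,
\[
\frac{\Phi_\nu(y_n)-\Phi_\nu(x)}{y_n-x}\to\Delta_\nu(x).
\]
At a local minimizer, the limit must be zero.\fin

\noindent{\bf Proof of Theorem \ref{T2} (i) and (ii).}
Differentiate the relations $T_k(x)=x^\nu T_{k-1}(\alpha(x))$ at $\theta$, and sum over $k$. This gives
\[
\Delta_\nu(\theta)=E'(\theta)-\theta^{\nu-2}\Delta_\nu(\theta).
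\]
Since $E'(\theta)=-A\ne0$, part (i) follows from Propositions \ref{P6} and \ref{P7}. By Proposition \ref{P7}, each algebraic number is a local minimizer for at most countably many $\nu>2$. This proves (ii).\fin

Part (iii) depends on the exact slope of $\Phi_2$ to the right of $\theta$.

\begin{prop}\label{P8}
Let $\nu=2$. Then $R(x)+S(x)\ge R(\xi)+S(\xi)$ for all $x\in X\cap(2/3,1)$.
\end{prop}
\dem
We have $F(\theta)=F'(\theta)=0$, and
\[
F''(x)=\frac1{x^2}+2\ln\frac x{1-x}+\frac4{1-x}+\frac{2x-1}{(1-x)^2}+2m
\]
is increasing on $[\theta,1)$. So $F(x)/(x-\theta)^2$ is increasing, and therefore $Q$ and $S$ are increasing. For $x\ge\xi$, Theorem \ref{T1} and \eqref{feD} give $R(x)\ge Q(x)\ge Q(\xi)=R(\xi)$, which settles this case.

The derivative of $F(x)/(x-\theta)$ is at most $F''(x)/2$. Since $\sigma^2\xi<0.64$, we get $Q'\le F''(0.64)/(2\sqrt5)<4.13$ on $(\theta,\sigma^2\xi]$. On $[\theta,1]$ we have $(\sigma^2)'\le\theta^4$. Hence $S'\le4.13\,\theta^4/(1-\theta^4)<0.71$ on $(\theta,\xi]$.

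Let $2/3<x<\xi$. We have $N(x)^2<1/4$ and
\[
R(x)-R(\xi)=\frac{U(x)}{N(x)^2}+\frac c{x+\fhi}-\frac c{\xi+\fhi}\ge4U(x).
\]
It thus suffices to prove $U(x)\ge0.18(\xi-x)$. In weight $2$,
\[
c=1.025\dots,\ \ \mu=0.2974\dots,\ \ \gamma=0.2421\dots,\ \ \theta G'(2L)=0.477\dots,
\]
and $A=\fhi-2L=0.655\dots$ So \eqref{left} gives $H_1(z)\ge0.23(\theta-z)$ for $z<1/2$, and $H_1(z)\ge0.41(\theta-z)$ for $1/2<z<\theta$. By \eqref{feU} and Theorem \ref{T1},
\[
U(x)\ge H_2(x)+(1-x)^2H_1\big(\alpha_2(x)\big).
\]
By \eqref{dist} and Proposition \ref{P5}, this is at least $0.23(\xi-x)$ if $x<5/7$, and at least $(0.41-0.15c)(\xi-x)$ if $x>5/7$. Both bounds suffice.\fin

Still in weight $2$, we define
\begin{equation}\label{const}
\begin{gathered}
\Gamma=\sqrt5\,\big(R(\xi)+S(\xi)\big)=\sqrt5\sum_{n\ge0}\frac{F(\xi_n)}{\xi_n^2+\xi_n-1}=1.129\dots,\\
\rho=1+\frac{2\Gamma}{\fhi-2L},\qquad C=2\ln\rho .
\end{gathered}
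\end{equation}

\noindent{\bf Proof of Theorem \ref{T2} (iii).}
Let $\nu=2+\eta$, with $0\le\eta\le1$. We now indicate the weight by a subscript. Put
\[
B_\nu=\frac{5^{(1-\nu)/2}A_\nu}{1+\theta^\eta},\qquad h_\nu=B_\nu\,w\,|w|^{-\nu/2}.
\]
Then $h_\nu(x)=-\theta^\eta h_\nu(\sigma x)$. Taylor's formula gives
\[
E_\nu/N^\nu=-(1+\theta^\eta)h_\nu+r_\nu,\qquad r_\nu=O(|w|^{1/2}),
\]
uniformly in $\nu$, on $[1/2,1]\setminus\{\theta\}$. By \eqref{feR}, the function
\[
\Lambda_\nu(x)=R_\nu(x)+h_\nu(x)+\sum_{j\ge1}r_\nu(\sigma^jx)
\]
satisfies $\Lambda_\nu(\sigma x)=\Lambda_\nu(x)$ on $X\setminus\{\theta\}$. The series converges uniformly, and
\begin{equation}\label{exp}
R_\nu=\Lambda_\nu-h_\nu+O(|w|^{1/2}).
\end{equation}

Every $x\in X\setminus\{\theta\}$ is of the form $\sigma^nz$ with $n\ge0$ and $z<1/2$, and then $\sigma z>2/3$. So the infimum of $\Lambda_\nu$ can be computed on $(2/3,1)$. By \eqref{limR} and \eqref{exp}, we have $\Lambda_2=R_2+S_2+B_2$ there. As $B_2=(\fhi-2L)/(2\sqrt5)$, Proposition \ref{P8} shows that
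\[
\inf\Lambda_2=\Lambda_2(\xi)=\rho B_2 .
\]
Now let $\eta\downarrow0$. Then $\Lambda_\nu(\xi)\to\rho B_2$. Proposition \ref{P6} and the compactness of $[2/3,1]$ give $\inf\Lambda_\nu\ge\rho B_2+o(1)$.

By Proposition \ref{P6}, any limit point $x$ of $x_\nu$ satisfies $\Phi_2(x)\le\Phi_2(\theta)$. Hence $x_\nu\to\theta$, by Theorem \ref{T1}. By part (i), $R_\nu(x_\nu)<0$, so \eqref{exp} gives $h_\nu(x_\nu)\ge\rho B_2+o(1)$. Thus $x_\nu>\theta$ and $w(x_\nu)^{-\eta/2}\ge\rho+o(1)$. Using \eqref{exp} again, we obtain, for small $\eta$,
\[
-D_\nu(x_\nu)\le N(x_\nu)^\nu h_\nu(x_\nu)\ll w(x_\nu)\le\big(\rho+o(1)\big)^{-2/\eta}.
\]

In the other direction, fix $\rho'>\rho$ and put $W=(\rho')^{-2/\eta}$. Choose $n$ such that $\theta^4W<w(\xi_n)\le W$. Then $R_\nu(\xi_n)\to(\rho-\rho')B_2<0$, while $N(\xi_n)^\nu\asymp W$. Hence
\[
-D_\nu(x_\nu)\ge-D_\nu(\xi_n)\gg(\rho')^{-2/\eta}.
\]
Since $\rho'>\rho$ is arbitrary and $w(x_\nu)\asymp x_\nu-\theta$, the result follows.\fin

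The critical weight $2$ is not special to the logarithm. As in the last part of \cite{BM}, take a function $u:[1,\infty)\to[0,\infty)$, and put
\[
\Psi_{u,\nu}(x)=\sum_{k\ge0}\beta_{k-1}(x)^\nu\,u\big(1/\alpha_k(x)\big).
\]
The next statement covers the examples $u(t)=\ln^at$ and $u(t)=(t-1)^a$, with $a\ge1$, treated there in weight $1$.

\begin{prop}\label{P9}
Suppose that $u(1)=0$, that $u(\fhi)>0$, and that $s\mapsto u(e^s)$ is convex, and differentiable at $L$. If $0<\nu\le2$, then $\theta$ is the unique global minimizer of $\Psi_{u,\nu}$. If $\nu>2$, it is not a local minimizer.
\end{prop}
\dem
Put $m=u(\fhi)/(1-\theta^\nu)$, $D=\Psi_{u,\nu}-m$ and $G(s)=u(e^s)-m(1-e^{-\nu s})$. Define $E$ and $F$ from $G$ as before, so that \eqref{feD} holds. Again $G$ is strictly convex and vanishes at $0$ and $L$. So $G'(L)>0$, and $E>0$ on $(0,\theta)$. If $\nu\le2$ and $x>\theta$, then
\[
\frac{F(x)}{G'(L)}>\ln\frac\theta x+x^\nu\Big(\ln\frac x{1-x}-L\Big)\ge(\fhi^3x^\nu-\fhi)(x-\theta)\ge0 .
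\]
Iterating \eqref{feD} as we iterated \eqref{step} proves the first assertion.

Let $\nu>2$ and $z_n=\sigma^n(\theta^2)$. Then $D(z_n)=\sum_{k\le n}\beta_{k-1}(z_n)^\nu E\big(\alpha_k(z_n)\big)$. The $k$-th term is $O(\theta^{\nu k}\fhi^{2k}|z_n-\theta|)$, uniformly in $n$. By dominated convergence,
\[
\frac{D(z_n)}{z_n-\theta}\to E'(\theta)\sum_{k\ge0}(-\theta^{\nu-2})^k\ne0 .
\]
As $z_n-\theta$ tends to $0$ with alternating signs, $\theta$ is not a local minimizer.\fin

Two questions about the weights $\nu>2$ are left open. We do not know whether the minimizer of $\Phi_\nu$ is unique. Nor does the proof of Theorem \ref{T2}(ii) identify the exceptional weights; in particular, it does not show that the integers $\nu\ge3$ are not among them.

{\footnotesize
\begin{thebibliography}{9}
\bibitem{BCM1} A. Bakhtawar, C. Carminati and S. Marmi, \emph{Global and local minima of $\alpha$-Brjuno functions}, Monatsh. Math. 207 (2025), 197--230.
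\bibitem{BCM2} A. Bakhtawar, C. Carminati and S. Marmi, \emph{On the minimum of $\sigma$-Brjuno functions}, arXiv:2603.08378 (2026).
\bibitem{BM} M. Balazard and B. Martin, \emph{Sur le minimum de la fonction de Brjuno}, arXiv:2002.04471 (2020).
\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff systems: with applications in analysis and statistics}, Interscience, 1966.
\bibitem{LMPS} S. B. Lee, S. Marmi, I. Petrykiewicz and T. I. Schindler, \emph{Regularity properties of $k$-Brjuno and Wilton functions}, arXiv:2106.07298 (2021).
\bibitem{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{The Brjuno functions and their regularity properties}, Comm. Math. Phys. 186 (1997), 265--293.
\bibitem{Roth} K. F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika 2 (1955), 1--20.
\end{thebibliography}}

\end{document}
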